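\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cosa}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\sE}{\mathscr E}
\newcommand{\D}{\mathsf D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\fm}{\mathfrak m}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Ideal Theorem]{The Ideal Theorem,\\ and a converse to Verdier's construction}
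\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grothendieck duality, Verdier's isomorphism, trace, Gorenstein map, Hochschild cohomology}
\subjclass[2020]{Primary: 14F08. Secondary: 14F10, 13D03, 13H10}

\begin{abstract}
We prove the ``Ideal Theorem'' of \emph{Residues and Duality} for all separated essentially-finite-type maps of noetherian schemes and bounded-below complexes with quasi-coherent cohomology. Verdier's isomorphism satisfies Hartshorne's axioms, and is the only isomorphism that does. Consequently, for proper smooth maps the traces of Verdier and of Hartshorne--Conrad agree up to a universal sign, and Verdier's isomorphism extends, transitively, to all local complete intersection maps. In the converse direction, we characterize Gorenstein maps, among Cohen--Macaulay maps over an arbitrary noetherian base, by the vanishing of specified cohomology sheaves attached to a higher diagonal. This repairs a conjecture of Avramov and Iyengar that was recently disproved.
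\end{abstract}

\maketitle

\section*{Introduction}

\begin{cosa}(Two descriptions of duality.)
Let $\sE$ be the category of separated essentially-finite-type maps of noetherian schemes. The pseudofunctor $(-)^!$ of Deligne and Verdier is built on $\sE$ from adjunctions. For computation one wants instead the formulas
\[
f^\flat F:=\mathsf R\sHom(f_*\CO,F)\quad(f\text{ finite}),\qquad
f^\sharp F:=f^*F\otimes\Omega^d_f[d]\quad(f\text{ smooth}),
\]
together with the explicit isomorphisms that relate their composites. That these formulas fit into one theory, with traces and duality, is the Ideal Theorem of \cite[p.\,6]{RD}. Its precise form is the list of axioms VAR\,1--6 and TRA\,1--4 in \cite[III.8.7, III.10.5]{RD}. In \cite{RD} and \cite{C} it is obtained for embeddable maps, and for coherent cohomology over schemes with residual complexes.

For smooth $f$, Verdier \cite{V} derived an isomorphism $f^!\iso f^\sharp$ from the diagonal $\delta\colon X\to X\times_ZX$. Lipman and Neeman \cite{LN} showed that it is inverse to the Hochschild fundamental class. They proposed two further tasks: to verify the axioms over all of $\sE$, and to compare Verdier's isomorphism with the one coming from residual complexes.

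The first task is carried out in Theorem~\ref{ideal}, which also shows that the axioms force Verdier's choice. The second is carried out, for proper maps, in Proposition~\ref{traces}. Theorem~\ref{lci} extends the isomorphism to local complete intersection maps.

The method is to let every section of a smooth map play the role that the diagonal plays for Verdier. His construction commutes with flat base change through $u^*$, and with \emph{finite} base change through $u^!$. Each section is a finite base change of the diagonal, and the remaining compatibilities can be read off on sections.
\end{cosa}

\begin{cosa}(A converse.)
Verdier's construction works because $\delta^!\CO$ is an invertible sheaf placed in a single degree. Avramov and Iyengar \cite{AI} conjectured that a flat Cohen--Macaulay map is Gorenstein as soon as the cohomology of $\delta^!\CO$ vanishes in a specified finite range of degrees. They proved this for generically Gorenstein algebras over a Gorenstein base. B\"ohmler and Marczinzik \cite{BM} have found an artinian counterexample, of type~$2$.

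Theorem~\ref{gor} says that the conjecture is true, over any base, once $\delta$ is replaced by the diagonal $X\to X^m$, where $m$ exceeds the type at the associated points of $X$. For type~$1$ this extends the theorem of \cite{AI} to arbitrary bases. For type~$2$ the bound on $m$ is sharp.

We do \emph{not} settle the commutative case of Tachikawa's conjecture \cite{ABS}, in which $m=2$ and vanishing is assumed in all higher degrees.
\end{cosa}

\begin{cosa}(Earlier work.)
Lipman announced the Ideal Theorem over $\sE$ in \cite{Li2}. That text treats finite maps, the rest being described as in preparation. Sastry \cite{Sa} studied base change for Verdier's isomorphism. Nayak and Sastry \cite{NS} proved its transitivity for smooth maps, and the residue formulas, by means of formal schemes. So parts of Theorem~\ref{ideal}, notably VAR\,3, are in substance theirs; the proof here is independent. Local complete intersections are treated within the Hartshorne--Conrad theory in \cite{BER}.

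In Section~\ref{higher}, the use of the flip on a tensor square comes from \cite{ABS} and \cite{HH}. The use of alternating tensors goes back to Auslander \cite{Au}; see also \cite{CIPW}.
\end{cosa}

\section{Preliminaries}

\begin{cosa}\label{conv}
All maps are in $\sE$. ``Smooth'' and ``\'etale'' mean essentially smooth and essentially \'etale, and relative dimensions are assumed constant. We write $\D^+(X)$ for the derived category of cohomologically bounded-below $\CO_X$-complexes with quasi-coherent cohomology. The functors $f^*$, $f_*$, $\otimes$ and $\sHom$ are derived. Tensor factors are permuted by the symmetry of $\otimes$, with its usual signs. Pullback symbols on invertible factors are often omitted.

For $V$ locally free of rank $n$, put $\lambda(V):=\bigwedge^nV[n]$. An exact sequence $0\to V'\to V\to V''\to0$ gives, by exterior product, an isomorphism
\begin{equation}\label{wedge}
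\lambda(V')\otimes\lambda(V'')\iso\lambda(V).
\end{equation}
Because of the shifts, the exterior product taken in the opposite order differs from \eqref{wedge} exactly by the symmetry of $\otimes$.
\end{cosa}

\begin{cosa}\label{formal}
Fiber squares will be labeled as follows:
\begin{equation}\label{square}
\begin{CD}
X'@>v>>X\\
@VgVV @VVfV\\
Z'@>u>>Z.
\end{CD}
\end{equation}
We use the following facts, from \cite[\S\S4.8--4.9]{Li1}, \cite[\S5]{Nk} and \cite[\S13]{Nm}.

{\bf(a)} $(-)^!$ is a $\D^+$-valued pseudofunctor on $\sE$. We denote by $c$ any isomorphism given by its pseudofunctoriality. On \'etale maps it is $(-)^*$. On proper maps it is pseudofunctorially right-adjoint to $(-)_*$, with counit $\Tr_f\colon f_*f^!\to\id$.

{\bf(b)} For flat $u$ there is an isomorphism $\beta\colon v^*f^!\iso g^!u^*$, transitive for horizontal and for vertical juxtaposition of squares. For proper $f$ it is adjoint to $g_*v^*f^!\cong u^*f_*f^!\to u^*$. For \'etale $f$ or $u$ it is the pseudofunctorial isomorphism.

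{\bf(c)} For $f$ of finite flat dimension there is an isomorphism $\chi\colon f^*G\otimes f^!\CO\iso f^!G$, compatible with composition of maps and with $\beta$. For proper $f$ it is adjoint to the map given by the projection formula and $\Tr_f$.
\end{cosa}

\begin{cosa}\label{finite}
Let $f$ be finite. Then $f^\flat$ is right-adjoint to $f_*$, with counit ``evaluation at $1$.'' So there is a unique isomorphism $f^!\cong f^\flat$ that respects counits. The usual isomorphisms for $(-)^\flat$ under composition and flat base change respect counits too, and hence correspond to $c$ and $\beta$. (Full details are in \cite{Li2}.) \emph{We identify $f^\flat$ with $f^!$.}

For an invertible complex $L$, the projection formula gives an isomorphism $f^!G\otimes f^*L\iso f^!(G\otimes L)$, also called $\chi$.

If the square \eqref{square} is tor-independent and $u$ has finite flat dimension, the formula in \ref{formal}(b) defines a map
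\[
b\colon v^*f^!\longrightarrow g^!u^*.
\]
It is horizontally transitive, it commutes with $\chi$, and it equals $\beta$ when $u$ is flat.
\end{cosa}

\begin{cosa}\label{koszul}
Let $i\colon W\to X$ be a regular closed immersion, with conormal sheaf $\CN_i$, and set $\nu_i:=\lambda(\CN_i)$. Let $t=(t_1,\dots,t_n)$ be a regular sequence of local equations of $W$, and $K(t)$ its Koszul complex. Locally, $i_*i^!\CO=\sHom(K(t),\CO)$. Its only cohomology is in degree $n$, and is generated by the class $\varphi_t$ of the functional that sends the standard top generator of $K(t)$ to $1$. The rule
\[
\varphi_t\otimes(t_1\wedge\dots\wedge t_n)\longmapsto1
\]
does not depend on $t$, and defines an isomorphism $i^!\CO\otimes\nu_i\iso\CO_W$. With $\chi^{-1}$ it yields the \emph{fundamental local isomorphism}
\[
\kappa_i\colon i^!G\otimes\nu_i\iso i^*G\qquad(G\in\D^+(X)).
\]
Let $\epsilon_i\colon i_*\nu_i^{-1}\to\CO_X$ be adjoint to $\nu_i^{-1}\cong i^!\CO$. Then the map $i^*G\otimes\nu_i^{-1}\to i^!G$ given by $\kappa_i^{-1}$ is adjoint to
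\begin{equation}\label{adj}
i_*(i^*G\otimes\nu_i^{-1})\cong G\otimes i_*\nu_i^{-1}\xto{1\otimes\epsilon_i}G.
\end{equation}

Call $u\colon X'\to X$ \emph{transversal} to $i$ if the sequences $t$ pull back to regular sequences. Write $i'\colon W'\to X'$ and $u_W\colon W'\to W$ for the induced maps. The resulting square is tor-independent, $\nu_{i'}=u_W^*\nu_i$, and
\begin{equation}\label{pull}
u^*\epsilon_i=\epsilon_{i'}.
\end{equation}
Indeed, $\Hom(i'_*\nu_{i'}^{-1},\CO)=\Gamma(W',\CO)$. So the question is local, and $K(t)$ pulls back to $K(u^*t)$.
\end{cosa}

\begin{lem}\label{K}
\textup{(i)} $\kappa_i$ commutes with tensoring by invertible complexes, and with flat base change.

\textup{(ii)} If $j\colon X\to Y$ is a second regular closed immersion, then under \eqref{wedge} the map $\kappa_{ji}$ is the composite
\[
i^!j^!G\otimes\nu_i\otimes\nu_j\xto{\ \kappa_i\ }i^*(j^!G\otimes\nu_j)\xto{\ \kappa_j\ }i^*j^*G.
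\]

\textup{(iii)} If $u$ is finite and transversal to $i$, then the following diagram commutes. In particular, this $b$ is an isomorphism.
\[
\begin{CD}
i'^!u^!G\otimes\nu_{i'}@>\kappa_{i'}>>i'^*u^!G\\
@V\chi\circ cVV @VVbV\\
u_W^!(i^!G\otimes\nu_i)@>u_W^!\kappa_i>>u_W^!i^*G
\end{CD}
\]
\end{lem}

\begin{proof}
(i) This follows from \eqref{adj} and \eqref{pull}, since the projection formula is associative and commutes with base change.

(ii) By transitivity of $\chi$ we may take $G=\CO$. We are then comparing two maps of invertible sheaves, and may work locally. Let $t$ be equations of $X$ in $Y$, and let $s$ lift equations of $W$ in $X$, so that $K(s,t)=K(s)\otimes K(t)$. The map $\chi\colon i^*j^!\CO\otimes i^!\CO\to i^!j^!\CO$ is induced by the canonical isomorphism
\[
\sHom(K(t),\CO)\otimes\sHom(K(s),\CO)\iso\sHom(K(s)\otimes K(t),\CO).
\]
This is defined by nested evaluation, and so takes $\varphi_t\otimes\varphi_s$ to $\varphi_{(s,t)}$. Hence both maps in question send $\varphi_{(s,t)}\otimes\bigwedge s\otimes\bigwedge t$ to $1$.

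(iii) Put $L:=\nu_i^{-1}$, $L':=u_W^*L$, $A:=u^!G$ and $k:=ui'=iu_W$. We must compare two maps $i'^*A\otimes L'\to k^!G$. Consider the K\"unneth isomorphism
\[
u_*A\otimes i_*L\iso k_*(i'^*A\otimes L'),
\]
adjoint to the tensor product of the natural maps $k^*u_*A\to i'^*A$ and $k^*i_*L\to L'$. By projection and base-change isomorphisms it factors through $u_*(A\otimes i'_*L')$, and also through $i_*(u_{W*}i'^*A\otimes L)$.

By the first factorization, \eqref{adj} and \eqref{pull}, the map that uses $\kappa_{i'}^{-1}$ is adjoint to $\Tr_u\circ(1\otimes\epsilon_i)$. By the second, and the definitions of $b$ and $\chi$, the map that uses $\kappa_i^{-1}$ is adjoint to $(1\otimes\epsilon_i)\circ(\Tr_u\otimes1)$. Both equal $\Tr_u\otimes\,\epsilon_i$.
\end{proof}

\section{The Ideal Theorem}

\begin{cosa}\label{concrete}
For smooth $f\colon X\to Z$ set $\omega_f:=\lambda(\Omega_f)$ and $f^\sharp F:=f^*F\otimes\omega_f$. Here are the concrete isomorphisms that the axioms refer to; compare \cite[III, \S\S2, 6, 8]{RD}. With Section~\ref{koszul}, this list fixes all our signs.

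{\bf(a)} For smooth $X\xto{f}Y\xto{g}Z$, the isomorphism $\zeta\colon f^\sharp g^\sharp\iso(gf)^\sharp$ given by \eqref{wedge}.

{\bf(b)} For a square \eqref{square} with $f$ smooth and $u$ flat, the isomorphism $\beta^\sharp\colon v^*f^\sharp\iso g^\sharp u^*$ given by $v^*\Omega_f=\Omega_g$.

{\bf(c)} For a square \eqref{square} with $f$ smooth and $u$ finite, the composite
\[
c^\sharp\colon g^\sharp u^!F=g^*u^!F\otimes\omega_g\xto{\ \beta\ }v^!f^*F\otimes v^*\omega_f\xto{\ \chi\ }v^!f^\sharp F.
\]

{\bf(d)} A section $s$ of a smooth $f$ is a regular closed immersion. We identify $\CN_s$ with $s^*\Omega_f$ by $t\mapsto dt$, so that $\nu_s=s^*\omega_f$. Cancelling $\nu_s$ from
$\kappa_s\colon s^!f^\sharp F\otimes\nu_s\iso F\otimes\nu_s$
gives $\psi_s\colon s^!f^\sharp F\iso F$.

{\bf(e)} Let $i\colon W\to X$ be finite and $f\colon X\to Z$ smooth. Let $q_1,q_2$ be the projections of $W\times_ZX$, and $\gamma$ the graph of $i$, a section of $q_1$. If $fi$ is finite, the \emph{residue isomorphism} $\psi_{i,f}$ is
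\[
(fi)^!\xto{\psi_\gamma^{-1}}\gamma^!q_1^\sharp(fi)^!\xto{\ c^\sharp\ }\gamma^!q_2^!f^\sharp\cong i^!f^\sharp.
\]
If $fi$ is smooth, it is
\[
(fi)^\sharp\xto{\psi_\gamma^{-1}}\gamma^!q_1^\sharp(fi)^\sharp\xto{\zeta^{-1}\zeta}\gamma^!q_2^\sharp f^\sharp\xto{\psi_{\gamma,q_2}^{-1}}i^!f^\sharp.
\]
\end{cosa}

\begin{defn}\label{defe}
For a section $s$ of a smooth map $f\colon X\to Z$, let $w_s(F)$ be the composite
\[
s^*f^!F\xto{\kappa_s^{-1}}s^!f^!F\otimes\nu_s\xto{\ c\ }F\otimes\nu_s=s^*f^\sharp F.
\]
Let $p_1,p_2$ be the projections of $Y:=X\times_ZX$, and regard the diagonal $\delta$ as a section of $p_1$. \emph{Verdier's isomorphism} is
\[
e_f\colon f^!F=\delta^*p_2^*f^!F\xto{\delta^*\beta}\delta^*p_1^!f^*F\xto{\ w_\delta\ }\delta^*p_1^\sharp f^*F=f^\sharp F.
\]
\end{defn}

This is the construction of \cite{V}, as developed in \cite[\S2]{LN}. The opposite identification of $\CN_\delta$ with $\Omega_f$ would multiply $e_f$ by $(-1)^d$, where $d$ is the relative dimension. By \ref{formal}(b), $e_f$ is the identity when $f$ is \'etale. The maps $\beta$, $\kappa$ and $c$ all commute with $\chi$. Therefore
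\begin{equation}\label{lin}
e_f(F)\circ\chi=1_{f^*F}\otimes e_f(\CO),
\end{equation}
as is shown in detail in \cite[\S2.4]{LN}. For proper smooth $f$ we set
\[
t_f:=\Tr_f\circ f_*e_f^{-1}\colon f_*f^\sharp\longrightarrow\id.
\]

\begin{thm}[Ideal Theorem]\label{ideal}
On $\sE$, the pseudofunctor $(-)^!$, with the isomorphisms $\beta$, $f^!=f^\flat$ and $e_f$, has the following properties.
\begin{itemize}
\item[\textup{VAR\,1.}] The isomorphisms $c$ are unital and associative.
\item[\textup{VAR\,2.}] For two finite maps, $c$ is the usual isomorphism for $(-)^\flat$.
\item[\textup{VAR\,3.}] For two smooth maps, $c$ corresponds to $\zeta$.
\item[\textup{VAR\,4.}] For a square \eqref{square} with $f$ smooth and $u$ finite, $c\colon g^!u^!\iso v^!f^!$ corresponds to $c^\sharp$.
\item[\textup{VAR\,5.}] In both cases of \textup{\ref{concrete}(e)}, $c$ corresponds to $\psi_{i,f}$.
\item[\textup{VAR\,6.}] For finite $f$, $\beta$ is the usual base-change isomorphism for $f^\flat$. For smooth $f$ it corresponds to $\beta^\sharp$.
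\end{itemize}
For proper $f$, the map $\Tr_f$ makes $f^!$ right-adjoint to $f_*$. It is transitive \textup{(TRA\,1)}, is evaluation at $1$ for finite maps \textup{(TRA\,2)}, is the standard trace for projective spaces \textup{(TRA\,3)}, and commutes with flat base change \textup{(TRA\,4)}.

The family $(e_f)$ is the only family of isomorphisms $f^!\iso f^\sharp$ for which \textup{VAR\,5} and \textup{VAR\,6} hold.
\end{thm}

\begin{proof}
Sections~\ref{formal} and~\ref{finite} account for everything that does not involve $e_f$.

Say that a section $s$ of $f$ is \emph{normalized at} $F$ if $s^*e_f(F)=w_s(F)$. By naturality of $\kappa_s$, this means that $\psi_s\circ s^!e_f$ is the isomorphism $c\colon s^!f^!F\iso F$.

\smallskip
\emph{Step 1: flat base change.}
The map $w_s$ commutes with flat base change, by Lemma~\ref{K}(i) and vertical transitivity of $\beta$. In a square \eqref{square} with $u$ flat, the flat map $X'\to Z$ factors through $X$ and through $Z'$. Horizontal transitivity of $\beta$, for these two factorizations, shows that the first arrow of $e_f$ pulls back to the first arrow of $e_g$. This proves VAR\,6.

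Now take $u=f$. The isomorphism $e_{p_1}(f^*F)$ corresponds under $\beta$ and $\beta^\sharp$ to $p_2^*e_f(F)$. Applying $\delta^*$ and comparing with Definition~\ref{defe}, we find:
\begin{equation}\label{diag}
\text{the section $\delta$ of $p_1$ is normalized at every }f^*F.
\end{equation}
The same computation, read backwards, gives a criterion.
\begin{equation}\label{crit}
\parbox{0.8\textwidth}{Let $e'\colon f^!F\iso f^\sharp F$, and let $e'_1\colon p_1^!f^*F\iso p_1^\sharp f^*F$ correspond to $p_2^*e'$. If $\delta^*e'_1=w_\delta$, then $e'=e_f$.}
\end{equation}
For a section $s$ of $f$, the map $\psi_{s,f}$ is $\psi_s^{-1}$. So \eqref{crit} proves the uniqueness statement.

\smallskip
\emph{Step 2: $w_s$ under finite base change.}
Consider a square \eqref{square} with $u$ finite. Let $s$ be a section of $f$, and $s'$ the induced section of $g$. The finite map $v$ is transversal to $s$, so $b\colon s'^*v^!\to u^!s^*$ is an isomorphism. We claim that the following diagram commutes:
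\begin{equation}\label{wfin}
\begin{CD}
s'^*g^!u^!F@>w_{s'}>>s'^*g^\sharp u^!F\\
@Vb\circ cVV @VVb\circ c^\sharp V\\
u^!s^*f^!F@>u^!w_s>>u^!s^*f^\sharp F.
\end{CD}
\end{equation}
Since $fs=\id$, and $b$ is transitive and commutes with $\chi$, the right arrow is $\chi\colon u^!F\otimes\nu_{s'}\to u^!(F\otimes\nu_s)$. The claim is then Lemma~\ref{K}(iii), for $G=f^!F$, together with the pseudofunctoriality of $(-)^!$.

\smallskip
\emph{Step 3: proof of\/ \textup{VAR\,4}.}
Keep that square. Let $Y'$, $p'_1$, $p'_2$, $\delta'$ be attached to $g$ as in Definition~\ref{defe}, and let $y\colon Y'\to Y$ be the induced finite map. Then $(p_1',\delta')$ is the base change of $(p_1,\delta)$ along $v$. Consider
\[
\begin{CD}
g^!u^!F@>\delta'^*\beta>>\delta'^*p_1'^!g^*u^!F@>w_{\delta'}>>g^\sharp u^!F\\
@VcVV @VVb\circ c\circ\beta V @VVc^\sharp V\\
v^!f^!F@>v^!\delta^*\beta>>v^!\delta^*p_1^!f^*F@>v^!w_\delta>>v^!f^\sharp F.
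\end{CD}
\]
The rows are $e_g$ and $v^!e_f$. The right square commutes by \eqref{wfin}, applied to $(p_1,\delta)$, the finite map $v$ and the complex $f^*F$.

For the left square, note that the two composites
\begin{gather*}
p_2'^*g^!u^!\xto{\ \beta\ }p_1'^!g^*u^!\xto{\ \beta\ }p_1'^!v^!f^*\xto{\ c\ }y^!p_1^!f^*,\\
p_2'^*g^!u^!\xto{\ c\ }p_2'^*v^!f^!\xto{\ \beta\ }y^!p_2^*f^!\xto{\ \beta\ }y^!p_1^!f^*
\end{gather*}
are equal. Indeed, by vertical transitivity each is the isomorphism $\beta$ for the base change of $ug=fv$ along the flat map $f$. Apply $\delta'^*$, and follow by $b\colon\delta'^*y^!\to v^!\delta^*$. The first composite becomes the upper route around the left square. The second becomes the lower route, because
\[
\delta'^*p_2'^*v^!\xto{\ \beta\ }\delta'^*y^!p_2^*\xto{\ b\ }v^!\delta^*p_2^*
\]
is the identity, by transitivity of $b$ and the equation $p_2\delta=\id$.

\smallskip
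\emph{Step 4: every section is normalized everywhere.}
By VAR\,4 and naturality of $b$, diagram \eqref{wfin} still commutes when $w_{s'}$ and $w_s$ are replaced by $s'^*e_g$ and $s^*e_f$. Its vertical arrows are isomorphisms. So if $s$ is normalized at $F$, then $s'$ is normalized at $u^!F$.

Let $s$ be any section of $f$. The base change of $(p_1,\delta)$ along the finite map $s\colon Z\to X$ is $(f,s)$. By \eqref{diag}, therefore, $s$ is normalized at $s^!f^*F\cong F\otimes\nu_s^{-1}$. Every object of $\D^+(Z)$ is isomorphic to one of this form.

\smallskip
\emph{Step 5: lifting a regular immersion.}
Let $q\colon P'\to P$ be smooth and $i\colon W\to P$ a regular closed immersion. Let $q_0\colon W_0\to W$ and $j\colon W_0\to P'$ be their base changes. The diagram
\begin{equation}\label{exch}
\begin{CD}
q_0^!i^!G\otimes\nu_j@>e_{q_0}>>q_0^\sharp i^!G\otimes\nu_j@>\kappa_i>>q_0^\sharp i^*G\\
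@VcVV @VVc^\sharp V @|\\
j^!q^!G\otimes\nu_j@>e_q>>j^!q^\sharp G\otimes\nu_j@>\kappa_j>>j^*q^\sharp G
\end{CD}
\end{equation}
commutes, by VAR\,4 and Lemma~\ref{K}(i). By naturality of $\kappa_j$, its bottom row is $j^*e_q\circ\kappa_j$.

Suppose that $i=qi'$. Then $i'=j\sigma$ for a section $\sigma$ of $q_0$. So $i'$ is a regular closed immersion, and there is an exact sequence $0\to\CN_i\to\CN_{i'}\to i'^*\Omega_q\to0$. We claim that the composite
\begin{equation}\label{lift}
i^!G\otimes\nu_i\otimes\omega_q\cong i'^!q^!G\otimes\nu_{i'}\xto{\kappa_{i'}}i'^*q^!G\xto{\ e_q\ }i^*G\otimes\omega_q
\quad\text{is }\kappa_i\otimes1.
\end{equation}
By Lemma~\ref{K}(ii), the last two arrows compose to $\sigma^*(j^*e_q\circ\kappa_j)\circ\kappa_\sigma$. By \eqref{exch} this is $\sigma^*(\kappa_i\circ e_{q_0})\circ\kappa_\sigma$. And $\sigma^*e_{q_0}\circ\kappa_\sigma$ is the isomorphism $c$, since $\sigma$ is normalized. This proves the claim.

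\smallskip
\emph{Step 6: proof of\/ \textup{VAR\,3}.}
For smooth $X\xto{f}Y\xto{g}Z$, let $e'$ be the composite
\[
(gf)^!\xto{\ c\ }f^!g^!\xto{\ e_f\ }f^\sharp g^!\xto{\ e_g\ }f^\sharp g^\sharp\xto{\ \zeta\ }(gf)^\sharp.
\]
By Step~1, the formation of $e'$ commutes with flat base change on $Z$. By \eqref{crit}, it suffices to show, for all such pairs $f,g$, that $\sigma^*e'=w_\sigma$ for each section $\sigma$ of $gf$.

Now $s:=f\sigma$ is a section of $g$. Apply \eqref{lift} with $(q,i,i')=(f,s,\sigma)$ and $G=g^!F$. It gives $\sigma^*e_f\circ\kappa_\sigma=\kappa_s\otimes1$. Since $s$ is normalized, $s^*e_g\circ\kappa_s$ is $c$. Finally, the conormal sequence used in \eqref{lift} is identified with the pullback by $\sigma$ of
\[
0\to f^*\Omega_g\to\Omega_{gf}\to\Omega_f\to0,
\]
which defines $\zeta$. Hence $\sigma^*e'\circ\kappa_\sigma=c$, as required.

\smallskip
\emph{Step 7: \textup{VAR\,5} and \textup{TRA\,3}.}
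Each arrow in \ref{concrete}(e) corresponds to an isomorphism $c$, by Step~4 and VAR\,2--4. Hence so does $\psi_{i,f}$.

Let $f\colon\mathbb P^d_Z\to Z$ be the projection. By \eqref{lin} and the projection formula, $t_f(F)=1_F\otimes t_f(\CO)$. A section $s$ has a class
\[
[s]\colon\CO_Z\xto{\psi_s^{-1}}f_*s_*s^!\omega_f\xto{\Tr_s}f_*\omega_f,
\]
and $t_f\circ[s]=1$ by Step~4 and TRA\,1. The complex $f_*\omega_f$ is the sheaf $R^df_*\Omega^d_f$, free of rank one, so this equation determines $t_f$. For $s=(1:0:\dots:0)$, the class $[s]$ is the usual generator $dx_1\wedge\dots\wedge dx_d/x_1\cdots x_d$, up to the sign convention for \v Cech cocycles. This is the normalization of the standard trace; cf.\ \cite[III.10.1]{RD}.
\end{proof}

\begin{cor}
Consider composites of functors $h^\flat$ \textup($h$ finite\textup) and $f^\sharp$ \textup($f$ smooth\textup) lying over a fixed $\sE$-map. Two isomorphisms between the same pair of such composites coincide, if each is built from the composition isomorphism for $(-)^\flat$, the isomorphisms in \textup{\ref{concrete}(a), (c), (d), (e)}, and their inverses.
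\end{cor}

\begin{proof}
Both correspond to the same isomorphism $c$.
\end{proof}

\section{Traces, and complete intersections}

The trace of a proper smooth map is determined by its effect on finite subschemes.

\begin{prop}\label{traces}
Let $f\colon X\to Z$ be proper and smooth, and $\varepsilon=\pm1$. Let $t(F)\colon f_*f^\sharp F\to F$ be natural in the coherent sheaf $F$. Suppose that for each closed immersion $i\colon W\to X$ with $h:=fi$ finite, the composite
\[
H^0h_*h^!F\xto{\psi_{i,f}}H^0h_*i^!f^\sharp F\xto{\Tr_i}H^0f_*f^\sharp F\xto{\ t\ }F
\]
is $\varepsilon$ times evaluation at $1$. Then $t(\CO_Z)=\varepsilon\,t_f(\CO_Z)$.
\end{prop}

\begin{proof}
By duality, $t=t_f\circ f_*\alpha$ for a unique natural endomorphism $\alpha(F)$ of $f^\sharp F$. The map $\alpha(\CO_Z)$ is multiplication by some $a\in\Gamma(X,\CO_X)$. By naturality, so is $\alpha(F)$ for every quotient $F$ of $\CO_Z$. With $t_f$ in place of $t$, the displayed composite is evaluation at $1$, by VAR\,5 and TRA\,1--2. For such $F$ it follows that
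\[
\varphi(a)=\varepsilon\varphi(1)\qquad\text{for all }\varphi\in\Hom(h_*\CO_W,F).
\]

Let $x\in X$ be a closed point, $z:=f(x)$, and $F:=\CO_{Z,z}/\fm_z^n$. Lift a system of parameters of the fiber at $x$ to $y_1,\dots,y_d\in\fm_x$, and take
\[
\CO_W:=\CO_{X,x}/(\fm_z^n,y_1^n,\dots,y_d^n).
\]
This ring is finite and flat, hence free, over $F$. So $a=\varepsilon$ in $\CO_W$. Since $n$ and $x$ are arbitrary, Krull's intersection theorem gives $a=\varepsilon$.
\end{proof}

\begin{cosa}
Suppose that $Z$ has a residual complex. The traces constructed in \cite[VII.3.4]{RD} and \cite[\S3.4]{C} are transitive, and are evaluation at $1$ for finite maps. Their identification of $f^!$ with $f^\sharp$ is compatible with their residue isomorphism. That isomorphism is made by the recipe in \ref{concrete}(e) from the Koszul description of $\Ext^d$. On $H^0$ it is therefore $\varepsilon_d\,\psi_{i,f}$, where $\varepsilon_d$ is a sign that depends only on $d$ and on the conventions adopted there.

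By Proposition~\ref{traces}, \emph{the Hartshorne--Conrad trace $R^df_*\Omega_f^d\to\CO_Z$ is $\varepsilon_d$ times Verdier's.} Thus the two traces are equal when they are made from the same local isomorphism.
\end{cosa}

\begin{cosa}\label{det}
Let $f\colon X\to Z$ be a local complete intersection map. Locally on $X$ it has a factorization $\Phi=(i,p)$, that is, $f=pi$ with $p\colon P\to Z$ smooth and $i$ a regular closed immersion. The determinant $\lambda_f$ of its cotangent complex is then $\omega_p\otimes\nu_i^{-1}$.

If $\Phi'=(i',pq)$, with $q$ smooth and $qi'=i$, the two descriptions of $\lambda_f$ are matched by cancelling $\omega_q$ from
\[
\omega_{pq}\cong\omega_p\otimes\omega_q\qquad\text{and}\qquad\nu_{i'}\cong\nu_i\otimes\omega_q.
\]
Two arbitrary factorizations are matched through their fiber product.

Let $X\xto{f}Y\xto{g}Z$ be two such maps. Locally we can choose a factorization $(k,r)$ of $g$, and a factorization $(i,p)$ of $f$ in which $p$ is the base change along $k$ of a smooth map $\tilde p$. (Use a localized affine space.) If $\tilde k$ is the base change of $k$, then $(\tilde ki,r\tilde p)$ factors $gf$, and \eqref{wedge} gives an isomorphism
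\begin{equation}\label{detcomp}
f^*\lambda_g\otimes\lambda_f\iso\lambda_{gf}.
\end{equation}
\end{cosa}

\begin{thm}\label{lci}
For local complete intersection $\sE$-maps $f$, the isomorphisms
\[
e_\Phi\colon f^!\CO\otimes\nu_i\cong i^!p^!\CO\otimes\nu_i\xto{\ \kappa_i\ }i^*p^!\CO\xto{\ e_p\ }i^*\omega_p
\]
glue to an isomorphism $f^!\CO\iso\lambda_f$. It commutes with flat base change, and takes the isomorphism $f^*g^!\CO\otimes f^!\CO\cong(gf)^!\CO$ to \eqref{detcomp}. It is the only such family that is local on the source, is transitive in this sense, and is given by $e_f$ for smooth maps and by $\kappa_f$ for regular closed immersions.
\end{thm}

\begin{proof}
The maps $e_\Phi$ commute with restriction to open subsets of $P$, by VAR\,3 and Lemma~\ref{K}(i). For $\Phi'$ as in \ref{det}, VAR\,3 and \eqref{lift}, with $G=p^!\CO$, give $e_{\Phi'}=e_\Phi\otimes1_{\omega_q}$. So the $e_\Phi$ agree on overlaps. Being maps of shifted invertible sheaves, they glue. Flat base change follows from VAR\,6 and Lemma~\ref{K}(i).

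By Lemma~\ref{K}(ii) and VAR\,3, the map attached to $(\tilde ki,r\tilde p)$ is obtained by applying in turn $\kappa_i$, $\kappa_{\tilde k}$, $e_{\tilde p}$, $e_r$. By \eqref{exch}, the middle two may be replaced by $e_p$, $\kappa_k$. In view of \eqref{lin}, the result is the map attached to $(i,p)$, followed by the one attached to $(k,r)$. This is transitivity.

Uniqueness holds because $f$ is locally a composite $pi$.
\end{proof}

\section{Higher diagonals}\label{higher}

\begin{cosa}
Let $f\colon X\to Z$ be a flat $\sE$-map with Cohen--Macaulay fibers, and with $f^!\CO\cong C[d]$ for a coherent sheaf $C$. The minimal number of generators of $C_x$ is the Cohen--Macaulay type of the fiber at $x$; we call it the \emph{type of $f$ at} $x$. The map $f$ is Gorenstein if and only if $C$ is invertible.

For $m\ge2$, let $X^m$ be the $m$-fold fiber power over $Z$, and $\delta_m\colon X\to X^m$ the diagonal. For $X=\Spec S$ and $Z=\Spec K$, the sheaf $H^n\delta_m^!\CO$ corresponds to the module
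\[
\Ext^n_{S^{\otimes m}}(S,S^{\otimes m}),
\]
the tensor powers being over $K$. When $m=2$ these are the modules studied in \cite{AI}.

We use the fact that for any flat $\sE$-map $p$, the homothety $\CO\to\sHom(p^!\CO,p^!\CO)$ is an isomorphism \cite[\S1]{AILN}. For $m=2$ the next lemma is a case of the reduction formula of \cite{AILN}.
\end{cosa}

\begin{lem}\label{red}
With derived tensor powers, $\delta_m^!\CO\cong\sHom(C^{\otimes m},C)[-(m-1)d]$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_m$ be the projections of $X^m$. The map $p_1$ is a composite of $m-1$ flat base changes of $f$. So by \ref{formal}(b) and (c),
\[
E:=p_1^!\CO\cong\textstyle\bigotimes_{k=2}^mp_k^*C[d].
\]
Since $\delta_m^!E\cong\CO$, adjunction gives
\[
\delta_m^!\CO\cong\delta_m^!\sHom(E,E)\cong\sHom(\delta_m^*E,\delta_m^!E)\cong\sHom(C^{\otimes(m-1)},\CO)[-(m-1)d].
\]
Now substitute $\CO\cong\sHom(C,C)$.
\end{proof}

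\begin{thm}\label{gor}
Let $m\ge2$ be greater than the type of $f$ at every associated point of $X$. Then $f$ is Gorenstein if and only if
\[
H^n\delta_m^!\CO=0\qquad\text{for}\quad(m-1)d<n\le(m-1)d+\max\{\dim X,1\}.
\]
\end{thm}

\begin{proof}
If $C$ is invertible, the vanishing is clear from Lemma~\ref{red}.

Otherwise, let $x$ be a generic point of the closed set where $C$ is not invertible. Write $(S,\fm,k)$ for $\CO_{X,x}$, and $C$ for $C_x$. Since $\mathsf R\!\Hom_S(C,C)\cong S$, the module $C$ is faithful, is not free, and has the same depth as $S$. Call this depth $t$.

Let $F$ be a minimal free resolution of $C$, and $a_1,\dots,a_r$ a basis of $F_0$. Then $r\ge2$ and $F_1\ne0$. The complex $G:=F^{\otimes m}$ is minimal. By Lemma~\ref{red}, it suffices to prove that
\[
\Ext^{\max\{t,1\}}_S(G,C)\ne0.
\]

\emph{Suppose that $t=0$.} Then $x$ is an associated point, so $m\ge r+1$. Let $y$ be a basis element of $F_1$, and put
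\[
z:=\Big(\sum_{\sigma\in\mathfrak S_{r+1}}\sgn(\sigma)\,\sigma(y\otimes a_1\otimes\dots\otimes a_r)\Big)\otimes a_1^{\otimes(m-r-1)}\in G_1.
\]
Only one factor has odd degree, so no further signs occur in permuting factors or in taking the boundary. The boundary of the sum in parentheses is the alternation of $r+1$ elements of the rank-$r$ free module $F_0$, and hence is zero. Thus $z$ is a cycle.

The terms of $z$ are distinct basis elements, up to sign, so there is a linear form $\ell\colon G_1\to S$ with $\ell(z)=1$. Choose $w\ne0$ in the socle of $C$. Since $G$ is minimal, $\ell\cdot w\colon G_1\to C$ is a cocycle. It is not a coboundary, because coboundaries vanish on $z$. So $\Ext^1_S(G,C)\ne0$.

\emph{Suppose that $t>0$.} Put
\[
z:=(a_1\otimes a_2-a_2\otimes a_1)\otimes a_1^{\otimes(m-2)}\in G_0.
\]
Since $z\notin\fm G_0$, there is a chain map $G\to k$ that takes $z$ to $1$.

On the punctured spectrum $C$ is invertible. There $G$ is isomorphic to an invertible sheaf, and the class of $z$ is zero. So that class lifts to $H^0\mathsf R\Gamma_\fm G$. Now $\mathsf R\Gamma_\fm G$ is the colimit of the complexes $\Hom_S(K_j,G)$, where $K_j$ is the Koszul complex on the $j$-th powers of a set of generators of $\fm$. Hence $z\colon S\to G$ factors through some $K:=K_j$. The composite $K\to G\to k$ is then the augmentation.

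Complete it to a triangle $J\to K\to k\to J[1]$. The homology of $J$ has finite length and lies in nonnegative homological degrees. Since $\depth C=t$, we have $\Ext_S^{t-1}(J,C)=0$. So the composite
\[
\Ext^t_S(k,C)\longrightarrow\Ext^t_S(G,C)\longrightarrow\Ext^t_S(K,C)
\]
is injective. Its source is nonzero, and so $\Ext^t_S(G,C)\ne0$.
\end{proof}

\begin{cosa}
If $f$ is Gorenstein at the associated points of $X$, one can take $m=2$. This is the criterion of \cite{AI}, now with no hypothesis on $Z$.

For an artinian local algebra $S$ of type $r$, finite over a field, the theorem says that $S$ is Gorenstein if and only if the single module
\[
\Ext^1_{S^{\otimes(r+1)}}\big(S,S^{\otimes(r+1)}\big)
\]
vanishes. The algebra in \cite[\S2]{BM} has type $2$ and satisfies $\Ext^1_S(\Hom_{\mathbb Q}(S,\mathbb Q),S)=0$. By Lemma~\ref{red}, its $H^1\delta_2^!\CO$ is zero. So for $r=2$ the exponent $r+1$ cannot be lowered. We do not know whether it is sharp for larger $r$.
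\end{cosa}

\end{document}
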